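# A Potential-Function Proof of Frequency-Competitive Querying Among Moving Entities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that entities move unpredictably at bounded speed, and that their locations can be learned only by querying them one at a time. Evans and Kirkpatrick gave an online scheme that keeps the degree of the resulting uncertainty regions at most $x+\Delta$. They proved that it makes $O(\frac{x+\Delta}{1+\Delta})$ times as many queries as any scheme, even a clairvoyant one, that keeps the ply at most $x$. The hard step is a lower bound for the clairvoyant scheme, which they obtain by a multi-stage charging argument.

We give a short, self-contained proof of their theorem, for the same scheme. The lower bound comes from a single potential function. Between queries it rises at a rate governed by the crowding of the entities, and each query lowers it by $O(\frac{x+\Delta}{1+\Delta})$.

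**Keywords:** moving entities, location uncertainty, competitive analysis, potential functions

## 1 Introduction

A controller that has not heard from a robot for some time knows only that the robot lies in a certain ball, and this ball keeps growing. To rule out collisions, the controller must ask for locations often enough that few of the balls overlap. A natural policy is to query each robot at a rate inversely proportional to the distance to its near neighbours. Evans and Kirkpatrick [3] proved that a version of this policy is competitive with schemes that know every trajectory in advance.

The difficulty is to show that advance knowledge cannot save many queries. A moving entity passes through neighbourhoods of many different sizes, and one well-timed query to it can benefit all of them. We measure this benefit in such a way that it decays geometrically over the scales involved.

### 1.1 The Query Model

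We use the model of [3]. The entities $e_1,\dots,e_n$ are unit-radius balls in $\mathbb R^d$ with disjoint interiors. The centre $\zeta_i(t)$ of $e_i$ moves at speed at most one, and a *query* to $e_i$ reveals its current position.

Let $p_i(t)$ be the time of the latest query to $e_i$ before $t$. The *uncertainty region* $u_i(t)$ is the closed ball of radius $1+t-p_i(t)$ about $\zeta_i(p_i(t))$, or all of $\mathbb R^d$ if there has been no such query. There are two measures of congestion.

- The **ply** is the largest number of regions with a point in common.
- The **degree** is the largest number of regions that meet one region, counting that region itself.

A scheme is judged by how many queries it makes and by its *granularity*, the time between consecutive queries. Constants in asymptotic notation depend only on $d$.

### 1.2 Related Work

Evans, Kirkpatrick, Löffler and Staals [6] studied how to minimize ply at one target time when the query frequency is fixed. Busto, Evans and Kirkpatrick [1] treated the corresponding problem at all times. Evans and Kirkpatrick [3] instead fixed the congestion and minimized the frequency; see also [4, 5]. Our comparisons refer to the text of [3], and we know of no different proof of its main theorem.

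The lower bound in [3] cuts each entity's timeline into good and bad sub-intervals, and matches bad ones to good ones. It then divides the good ones into heavy and light, and repeatedly moves charge from heavy sub-intervals to shorter ones. We need none of these steps.

From [3] we take the scheme, the outline of its analysis, and the observation that low ply forces queries to near neighbours. Our Lemma 1 is a weighted form of a packing lemma there, related to the overlap bound for nearest-neighbour balls of Miller et al. [7]. Sums of logarithms are classical potentials in amortized analysis [8]. Averaging over nearest neighbours to limit the influence of one point is familiar from the distance to a measure of Chazal et al. [2]. No result from these papers is assumed below.

### 1.3 Our Results

We reprove the main theorem of [3], stated here as Theorem 6. Its three guarantees concern the degree, the granularity, and the number of queries over any sufficiently large interval or a small shift of it.

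The new ingredient is the proof of the lower bound (Lemma 2). We attach to each entity a quantity $h_i$ that measures how far it is, in space and time, from the competitor's upcoming queries. This quantity is always comparable to the radius of the entity's neighbourhood. Unlike that radius, it decreases steadily between queries, however the entities move. The lower bound follows by accounting for the changes in $\ln h_i$.

## 2 Geometric Preliminaries

Fix integers $0\le\Delta\le x$, and put
$$k=x+\Delta,\qquad m=1+\Delta .$$
As in [3], we assume that $x$ exceeds the kissing number $X_d$. We also assume $n>k$, since otherwise no queries are needed.

Write $D_{ij}=\|\zeta_i-\zeta_j\|$, omitting the time when it is clear. Let $N_i$ consist of $i$ and the indices of the $k$ other entities nearest to $e_i$. The *separation* $\sigma_i$ and the *radius* $r_i$ of $e_i$ are defined by
$$\sigma_i+2=r_i+1=\max_{j\in N_i}D_{ij}.$$

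Let $c$ be the least value that $\sigma_i$ can take in any configuration, and let $\lambda=c/(1+c)$. The number $c$ is nondecreasing in $k$ and positive for $k>X_d$, so $1/\lambda=O(1)$. We have
$$\lambda(1+y)\le y\ \text{ for all } y\ge c,\qquad\text{and so}\qquad \lambda r_i\le\sigma_i. \tag{1}$$
The triangle inequality gives
$$r_j\le r_i+D_{ij}. \tag{2}$$
Each $D_{ij}$ is a $2$-Lipschitz function of time, and hence so are $\sigma_i$ and $r_i$.

**Lemma 1.** *At any time and for any $j$,*
$$\sum_{i\,:\,D_{ij}\le 7r_i}\frac{r_j}{r_i}\le 16\cdot 29^d\,k .$$

*Proof.* By (2), every $i$ in the sum has $r_i\ge r_j/8$. For an integer $s\ge0$, put $R=2^sr_j/8$ and consider the indices in the sum with $R\le r_i<2R$. The balls of radius $R/2$ about their centres lie in the ball of radius $29R/2$ about $\zeta_j$.

No point lies in $k+1$ of the small balls, since one of these entities would then have $k$ other centres within distance $R<r_i+1$. By volume there are at most $29^dk$ such indices. Each contributes at most $8/2^s$, and summing over $s$ gives the bound. ∎

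## 3 Continuous Query Optimization for Mobile Entities

Following [3], define the *stationary frequency demand* at time $t$ and the *intrinsic frequency demand* over an interval $T$ by
$$\phi(t)=\sum_i\frac1{\sigma_i(t)},\qquad \phi(T)=\int_T\phi(t)\,dt .$$
We also use
$$\psi(T)=\sum_i\int_T\frac{dt}{r_i(t)},$$
which satisfies $\lambda\phi(T)\le\psi(T)\le\phi(T)$ by (1).

### 3.1 Intrinsic Frequency Demand: A Lower Bound

**Lemma 2.** *Let $a<b<\tau$. If a scheme keeps the ply at most $x$ throughout $[a,\tau]$ and makes $Q$ queries in that interval, then*
$$\psi([a,b])\le KQ+8n\ln\frac{\tau-a}{\tau-b},\qquad\text{where } K=896\cdot29^d\,\frac km .$$

*Proof.* We may assume that $Q$ is finite. For $t\in[a,\tau]$, let $w_j(t)$ be the time until the first query to $e_j$ strictly after $t$, or $\tau-t$ if that is smaller. Put
$$g_{ij}=D_{ij}+5w_j .$$
The ply bound is used only to prove the following statement.

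> $(*)$ At every time, and for every $i$, at least $m$ indices $j$ satisfy $g_{ij}\le7r_i$.

Fix $t$, and suppose that $j\in N_i$ has $w_j>r_i$. Then $t+r_i<\tau$, and $e_j$ is not queried in $(t,t+r_i]$. So $u_j(t+r_i)$ contains the ball of radius $1+r_i$ about $\zeta_j(t)$, which contains the point $\zeta_i(t)$. By the ply bound this happens for at most $x$ of the $k+1$ members of $N_i$. The others, at least $m$ in number, have $g_{ij}\le(r_i+1)+5r_i\le7r_i$. This proves $(*)$.

Now define
$$h_i=r_i+\bigl(\text{mean of the $m$ smallest of } g_{i1},\dots,g_{in}\bigr),\qquad 
\Phi(t)=\sum_i\ln\max\Bigl\{1,\frac{\tau-t}{h_i(t)}\Bigr\}.$$
By $(*)$ we have $1\le r_i\le h_i\le8r_i$. Clearly $\Phi(a)\ge0=\Phi(\tau)$.

*Between queries.* Each $w_j$ falls at rate $1$, so each $g_{ij}$ falls at rate at least $5-2=3$. The same is true of the mean of the $m$ smallest. Thus $h_i$ is Lipschitz and falls at rate at least $1$.

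Where $h_i<\tau-t$, the $i$th term of $\Phi$ therefore has derivative at least $1/h_i-1/(\tau-t)>0$, almost everywhere. Elsewhere that term is zero and $1/h_i-1/(\tau-t)\le0$. So between queries $\Phi$ is Lipschitz and nondecreasing, and almost everywhere
$$\Phi'(t)\ge\sum_i\Bigl(\frac1{8r_i(t)}-\frac1{\tau-t}\Bigr).$$
Integrating over $[a,b]$, we find that the total rise of $\Phi$ between queries is at least
$$\frac18\,\psi([a,b])-n\ln\frac{\tau-a}{\tau-b}. \tag{3}$$

*At a query.* A query to $e_j$ makes $w_j$ jump up from $0$. If there are simultaneous queries, perform their jumps one at a time. Since $(*)$ holds after the last jump and the waits only increase, it holds at every stage.

Fix $i$, and let $J$ index the $m$ smallest of $g_{i1},\dots,g_{in}$ before the jump. If $j\notin J$, then $h_i$ does not change. If $j\in J$, then before the jump $D_{ij}=g_{ij}\le7r_i$, by $(*)$.

In the latter case, apply $(*)$ to $e_j$ after the jump. As $J\setminus\{j\}$ has only $m-1$ members, some $l\notin J\setminus\{j\}$ has $g_{jl}\le7r_j$. Hence
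$$g_{il}\le D_{ij}+g_{jl}\le D_{ij}+7r_j .$$
Replacing $j$ by $l$ in $J$ shows that $h_i$ rises by at most $7r_j/m$. So $\ln h_i$ rises by at most $7r_j/(mr_i)$. By Lemma 1, the query lowers $\Phi$ by at most
$$\frac7m\sum_{i\,:\,D_{ij}\le7r_i}\frac{r_j}{r_i}\le\frac K8 .$$

Since $\Phi(\tau)\le\Phi(a)$, the total rise is at most the total fall. Thus (3) is at most $KQ/8$. ∎

### 3.2 Perceived Versus True Separation

An online scheme knows only the *perceived centres* $\zeta_i(p_i(t))$. Let $\tilde\sigma_i$ be the separation computed from them.

Let $\alpha_i=t-p_i(t)$ be the *age* of $e_i$, which is reset to $0$ when a query is answered. Call $e_i$ *fresh* if $\alpha_i<\lambda\sigma_i(p_i)/4$. Because $\sigma_i$ is $2$-Lipschitz, a fresh entity satisfies
$$\tfrac12\sigma_i(p_i)\le\sigma_i(t)\le\tfrac32\sigma_i(p_i)\qquad\text{and}\qquad\alpha_i\le\tfrac12\lambda\sigma_i(t). \tag{4}$$

**Lemma 3.** *Suppose that all entities are fresh at time $t$.*

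*(a) The degree is at most $k$.*

*(b) If $e_i$ has just been queried, then $\sigma_i/3\le\tilde\sigma_i\le2\sigma_i$.*

*Proof.* (a) Suppose that $u_i(t)$ meets $u_j(t)$ for all $j$ in a set $J\ni i$ of size $k+1$. Let $o\in J$ have the greatest age $\alpha$, and put $p=t-\alpha$. For $j\in J$, the region $u_j(t)$ lies within distance $1+\alpha$ of $\zeta_j(p)$, so $D_{ij}(p)\le2+2\alpha$. Hence $c\le\sigma_i(p)\le2\alpha$ and $\sigma_o(p)\le2(1+2\alpha)$. Now (1) gives $\lambda\sigma_o(p)\le4\alpha$, so $e_o$ is not fresh, a contradiction.

(b) Each $j\in N_i$ has $\sigma_j\le2r_i$ by (2), and so $\alpha_j\le\lambda r_i\le\sigma_i$ by (4) and (1). Its perceived centre is thus within $2\sigma_i+2$ of $\zeta_i(t)$, which gives the upper bound.

For the lower bound we may assume $\tilde\sigma_i\le\sigma_i$. Take $k+1$ entities whose perceived centres lie within $\tilde\sigma_i+2$ of $\zeta_i(t)$. Let $e_o$ have the greatest age $\alpha$ among them, and put $p=t-\alpha$. Throughout $[p,t]$, each of their true centres is within $\alpha$ of the centre perceived at time $t$. At times $t$ and $p$ respectively, this gives
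$$\sigma_i\le\tilde\sigma_i+\alpha,\qquad \sigma_o(p)\le2\tilde\sigma_i+2+\alpha\le2r_i+\alpha .$$
Freshness and (1) yield $4\alpha<\lambda\sigma_o(p)\le2\sigma_i+\alpha$. So $\alpha<2\sigma_i/3$, and $\tilde\sigma_i\ge\sigma_i/3$. ∎

### 3.3 The Scheme for Maintaining Low Degree

A *bucket* is a time interval $[j\ell,(j+1)\ell)$, where $j$ and $\log_2\ell$ are integers. The **refined BucketScheme$[k]$** of [3] starts at a time $t_0$ and follows three rules.

1. **Assign.** At time $t_0$, each $e_i$ is assigned the first bucket of length $\ell$ that starts after $t_0$. After a query at time $q$, it is assigned the first bucket of length $\ell$ that starts after $q+\ell$. In both cases $\ell$ is the largest power of two not exceeding the current value of $\lambda\tilde\sigma_i/24$.
2. **Split.** The entity is inserted into its assigned bucket. Whenever two entities share a bucket, both leave it and are inserted recursively, one into each half.
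3. **Query.** An entity is queried when time reaches the midpoint of the bucket it occupies.

A split replaces two copies of a bucket by its two halves, so it preserves the function $\sum_B\mathbf 1_B/|B|$. This bounds the bucket lengths from below during an insertion, so the recursion ends. Insertions touch only buckets that have not yet begun, and each query falls within the bucket that was assigned for it.

As in [3], the scheme starts from accurate information. We assume that $\sigma_i/3\le\tilde\sigma_i\le2\sigma_i$ at $t_0$, and that each entity stays fresh until its first scheduled query. These are the perception–reality preconditions of [3] with looser constants.

One round of queries during the $\lambda c/20$ time units before $t_0$ secures both conditions. After such a round, $\tilde\sigma_i(t_0)$ and $\sigma_i(p_i)$ are each within $c/10$ of $\sigma_i(t_0)$. The age at the first scheduled query is then at most $\lambda c/20+\lambda\tilde\sigma_i(t_0)/12\le\frac3{20}\lambda\sigma_i(p_i)$.

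**Lemma 4.** *All entities are fresh at all times from $t_0$ on. If $e_i$ is assigned a bucket $B$, then $|B|\ge\lambda\sigma_i(t)/150$ for every $t\in B$.*

*Proof.* We use induction over the queries. Suppose that all entities are fresh when $e_i$ is queried at time $q$. By Lemma 3(b), the length $\ell$ of its new bucket $B$ satisfies
$$\lambda\sigma_i(q)/144\le\ell\le\lambda\sigma_i(q)/12. \tag{5}$$
Every $t\in B$ has $t-q<3\ell\le\lambda\sigma_i(q)/4$, so $e_i$ stays fresh until its next query. That query comes at least $\ell\ge\lambda c/144$ later. Query times therefore do not accumulate, and the induction covers all times.

Finally, for $t\in B$ we have $\sigma_i(t)\le\sigma_i(q)+6\ell\le150\ell/\lambda$. This bound and (5) also hold for the initial assignments, with $q=t_0$. ∎

**Lemma 5.** *The queries after $t_0$ occur at distinct times. If $s<s'$ are consecutive query times, then*
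$$\phi([s,s'])\ge\frac{\lambda}{600}\qquad\text{and}\qquad s'-s\ge\frac{\lambda}{1800\,\phi(t)}\quad\text{for all } t\in[s,s'].$$

*Proof.* Let $L=\sum_B\mathbf 1_B/|B|$, summed over all assignments ever made by Rule 1. The buckets assigned to one entity have increasing starting times, so those containing $t$ have distinct lengths. Lemma 4 and a geometric sum give
$$L(t)\le300\,\phi(t)/\lambda .$$

Splits preserve $L$. So $L$ equals the same sum taken over the *final* buckets, those at whose midpoints the queries are made. Final buckets are distinct, because a bucket holds one entity at a time and receives none after it begins. Distinct buckets have distinct midpoints, so the query times are distinct.

Let $B$ be the shorter of the final buckets with midpoints $s$ and $s'$. Both $s$ and $s'$ are multiples of $|B|/2$, so half of $B$ lies in $[s,s']$. Hence $\int_s^{s'}L\ge1/2$, which gives the first inequality. By (4), each $\sigma_i$ varies by a factor of at most $3$ over $[s,s']$. The same then holds for $\phi$, which gives the second. ∎

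The theorem now follows by comparing Lemmas 2 and 5.

**Theorem 6** (Evans and Kirkpatrick [3]). *Let $0\le\Delta\le x$. After time $t_0$, the refined BucketScheme$[x+\Delta]$ has the following properties.*

*(a) It keeps the degree at most $x+\Delta$.*

*(b) Its granularity at every time $t$ is $\Omega(1/\phi(t))$.*

*(c) Let $0<\varepsilon\le1$, let $T$ be an interval with $\psi(T)\ge\frac{25}{3}\,n\ln(1+1/\varepsilon)$, and let $\overrightarrow T$ be $T$ shifted forward by $\varepsilon|T|$. Consider any scheme, even a clairvoyant one, that keeps the ply at most $x$ over $T\cup\overrightarrow T$. If $Q(\cdot)$ counts its queries and $A(\cdot)$ counts those of the BucketScheme, then*
$$A(T)=O\Bigl(\frac{x+\Delta}{1+\Delta}\Bigr)\cdot\max\bigl\{Q(T),\,Q(\overrightarrow T)\bigr\}.$$

*Proof.* Part (a) follows from Lemmas 3(a) and 4, and part (b) from Lemma 5. For (c), Lemma 5 and $\psi(T)\ge1$ give
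$$A(T)\le1+600\,\phi(T)/\lambda\le601\,\psi(T)/\lambda^2. \tag{6}$$
Apply Lemma 2 with $[a,b]=T$ and $\tau=b+\varepsilon|T|$. Its additive term is $8n\ln(1+1/\varepsilon)\le\frac{24}{25}\psi(T)$. Therefore
$$\psi(T)\le25K\,Q(T\cup\overrightarrow T)\le50K\max\{Q(T),Q(\overrightarrow T)\}.$$
Since $K=O(k/m)$ and $1/\lambda=O(1)$, the claim follows. ∎

In [3] the shift is $\varepsilon=3^{-55}$, and the condition on $T$ is stated as $\phi(T)\ge1010n$ and applied as a bound on $\psi$. For that $\varepsilon$, our condition holds once $\psi(T)\ge505n$. It therefore holds once $\phi(T)\ge505n/\lambda$, a threshold that is at most $1010n$ when $\lambda\ge1/2$.

## 4 Discussion

**Counting both schemes over one interval.** As in the proof in [3], part (c) compares the BucketScheme's queries over $T$ with the competitor's queries over $T$ or $\overrightarrow T$. Because Lemma 2 allows any horizon $\tau$, both counts can also be taken over the same small shift of $T$. Appendix A gives the argument.

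**Granularity in the other direction.** Part (b) says that queries are never too close together, which is the guarantee of interest. The reverse inequality can fail for the scheme as specified. Stationary entities that all receive the same length $\ell$ leave every second bucket empty, although $\phi=\Theta(n/\ell)$.

If gaps of length $\Theta(1/\phi)$ are wanted, the scheme can be padded. At the start of a gap it knows when the gap will end. It also knows $\Lambda=\sum_i1/\ell_i$, where $\ell_i$ is the length most recently assigned to $e_i$ by Rule 1. By (4) and (5), $\Lambda=\Theta(\phi)$ throughout the gap. Cut each gap longer than $2/\Lambda$ into pieces of length between $1/\Lambda$ and $2/\Lambda$, using extra queries whose answers Rule 1 ignores. These queries only shrink uncertainty regions, and every gap still carries demand $\Omega(1)$, so Theorem 6 continues to hold.

## A Competitiveness over a Common Interval

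**Corollary 7.** *Let $0<\varepsilon\le1/2$, and let $T$ be an interval after $t_0$ with $\psi(T)\ge128\,n\ln(1/\varepsilon)$. There is a forward shift $T'$ of $T$, by at most $\varepsilon|T|$, such that*
$$A(T')=O\Bigl(\frac{x+\Delta}{1+\Delta}\Bigr)\,Q(T')$$
*for every scheme that keeps the ply at most $x$ over $T'$.*

*Proof.* For $s=0,1,\dots$, let $T_s$ be $T$ shifted by $(1-2^{-s})\varepsilon|T|$, and let $P_s$ be its final portion of length $2^{-s}\varepsilon|T|$. The intervals $P_0,P_1,\dots$ are consecutive, and $U_s=P_0\cup\dots\cup P_s$ lies in $T_s$.

As long as $\psi(P_s)>\psi(T_s)/2$, the quantity $\psi(U_s)$ starts above $\psi(T)/2$ and at least doubles at each step. It is bounded, so there is a first $s$ with $\psi(P_s)\le\psi(T_s)/2$. For this $s$,
$$\psi(T_s)\ge2^{s-2}\psi(T)\ge32n\,2^s\ln(1/\varepsilon)\ge32n\ln(2^s/\varepsilon).$$
Apply Lemma 2 with $[a,\tau]=T_s$ and $[b,\tau]=P_s$. It gives
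$$\tfrac12\psi(T_s)\le KQ(T_s)+8n\ln(2^s/\varepsilon)\le KQ(T_s)+\tfrac14\psi(T_s).$$
So $\psi(T_s)\le4KQ(T_s)$. Since $\psi(T_s)\ge1$, inequality (6) applies to $T'=T_s$ and completes the proof. ∎
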